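# Persuading Voters Who Overhear: Easy on a Forest, EXP-Complete One Step Beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

*How hard is it to persuade an audience whose members follow overlapping sets of channels?* For a constant number of states and an additive sender's utility, Babichenko, Talgam-Cohen, Xu and Zabarnyi (2022) gave an FPTAS when the information hierarchy among the receivers is a forest. The complexity of general hierarchies was left open.

We show that the problem is EXP-complete, so it has no polynomial-time algorithm, unconditionally. This holds with two states, two candidates, threshold voters, and a sender who maximizes the expected number of votes. It holds for hierarchies of height two, and also for hierarchies obtained by adding a single node to a forest. On both classes there is no FPTAS unless P = PSPACE, and at height two there is no PTAS unless P = NP. It also follows that deciding whether given belief distributions can be realized on a given hierarchy is EXP-complete.

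## 1 Introduction

A campaign can rarely address each voter in secret, and it rarely addresses all voters at once. It places messages in several outlets, and each voter follows some of them. A message meant for one part of the electorate is then overheard by another. We ask: *can an optimal information policy still be computed when voters overhear one another?*

We work in the Bayesian persuasion framework of Kamenica and Gentzkow (2011). Castiglioni, Celli and Gatti (2020) showed that persuading voters is tractable with private signals and inapproximable with public ones. Their hardness proof needs many states of nature. With two states and a sender who counts votes, both extremes are easy.

The model in between is *multi-channel persuasion* (Babichenko et al. 2022). Its authors give an additive FPTAS for forests, assuming a constant number of states and an additive objective. They prove NP-hardness for a non-additive objective, and they ask how the graph induced by the channels governs tractability. To the best of our knowledge, no hardness result was known for unrestricted schemes with an additive objective and a constant number of states.

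Our starting point is the idea behind the reduction of Castiglioni et al. They arrange blocks of threshold voters whose approval conditions add up to an identity that every posterior satisfies. The sender reaches the quota only by making these conditions tight, so a vote count dictates the exact shape of a posterior. We apply this idea to two nested audiences, with the martingale property as the identity. A vote count then dictates the *joint* behavior of two posteriors, although the objective is additive. This lets us simulate many states with two.

**Original contributions.** We prove the following for two states, two candidates and a set $R$ of voters. A *near-forest* is a forest plus one node.

| Hierarchy | Task | Complexity |
|---|---|---|
| Forest | exact value | in P (Theorem 2) |
| Near-forest, or height two | exact value | EXP-complete (Theorem 6) |
| Near-forest, or height two | additive error $\lvert R\rvert^{1-\delta}$ | PSPACE-hard (Theorem 7) |
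| Height two | additive error $\gamma\lvert R\rvert$, for some constant $\gamma>0$ | NP-hard (Theorem 8) |

Thus tractability ends exactly when the height of the hierarchy, or the treewidth of its cover graph, goes from one to two. The lower bounds concern the optimal value, so they do not depend on how a scheme is represented.

## 2 Related Works

Private persuasion without externalities was introduced by Arieli and Babichenko (2019). Dughmi and Xu (2017) and Castiglioni et al. (2020) separate it computationally from public persuasion when the number of states grows.

The closest work is that of Babichenko et al. (2022), whose NP-hardness result concerns separable supermajority objectives. The forest case is also the subject of a recent preprint by Zabarnyi (2026). Galperti and Perego (2019) and Babichenko et al. show by secret sharing that only the inclusion order among the receivers' channel sets matters. Lemma 1 below is a version of their argument. Kerman and Tenev (2021) study voters who see their neighbors' signals. Candogan (2020) studies the complexity of design with spillovers for restricted families of experiments.

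Brooks, Frankel and Kamenica (2022) prove that forests are exactly the hierarchies on which every Blackwell-monotone allocation of belief distributions can be realized. Juillet (2016) gives related counterexamples for martingales indexed by partial orders. These results do not say how hard it is to recognize the realizable allocations.

We borrow several further ideas. The equality case of Jensen's inequality, used in Lemma 3, underlies the decomposition of martingale transports (Beiglböck and Juillet 2016). Randomly permuting a 3-coloring so that its local statistics become known is due to Goldreich, Micali and Wigderson (1991). Equalities between marginals are known to express P-complete problems (Hannula and Virtema 2022), and our intermediate problems are succinct relatives of such systems.

## 3 Model

The state $\theta\in\{0,1\}$ is uniform. There are a finite set $K$ of channels, a finite set $R$ of voters, and two candidates $c_0,c_1$. Voter $v$ hears a nonempty set $K_v\subseteq K$ and has a rational threshold $\tau_v\in[0,1]$. She gets utility $\theta-\tau_v$ from voting for $c_0$, and $0$ from voting for $c_1$.

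A *scheme* $\phi$ is a joint distribution of $\theta$ and one signal $s_k$ per channel. For $g\subseteq K$, let
$$p_g=\Pr(\theta=1\mid s_k,\ k\in g).$$
Ties are broken in favor of the sender, who wants votes for $c_0$. Hence
$$\mathrm{val}(\phi)=\sum_{v\in R}\Pr(p_{K_v}\ge\tau_v),\qquad \mathrm{OPT}=\sup_\phi \mathrm{val}(\phi).$$
We denote by MC-V the problem of deciding whether OPT is at least a given number. We write $\mathbb E[Y;E]$ for $\mathbb E[Y\mathbf 1_E]$. We will repeatedly use that
$$\mathbb E[p_g;E]=\mathbb E[\theta;E]\quad\text{whenever $E$ is determined by the signals on $g$.}\tag{1}$$

The distinct sets $K_v$ are called *groups*. A group can also be viewed as one receiver with several actions. Ordered by inclusion, the groups form the *hierarchy*. Its *height* is the largest number of groups in a chain. Its *cover graph* joins two comparable groups when no group lies strictly between them.

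The hierarchy is a *forest* if its cover graph is one. It is a *near-forest* if it becomes a forest after one maximal group is deleted. The cover graph of a near-forest has treewidth at most two.

**Example 1.** Let $\tau_1=3/4$ and $\tau_2=1/2$. If $K_2\subsetneq K_1$, the sender tells voter 2 nothing and moves voter 1 to posterior $0$ or $3/4$. This yields $5/3$ votes. Suppose instead that $K_1\subseteq K_2$. Given that voter 1 has posterior $p$, voter 2 votes for $c_0$ with probability at most $\min\{1,2p\}$. Since $\mathbf 1[p\ge 3/4]+\min\{1,2p\}\le 8p/3$, the sender gets at most $4/3$ votes.

**Lemma 1.** *Let $(a_g)$ be finitely valued random variables, one per group, jointly distributed with $\theta$. There is a scheme in which $p_g=\Pr(\theta=1\mid a_{g'},\ g'\subseteq g)$ for every group $g$.*

*Proof.* Independently for each group $g'$, split a binary encoding of $a_{g'}$ into $|g'|$ uniformly random shares whose XOR is the encoding. Send one share on each channel of $g'$. A group containing $g'$ recovers $a_{g'}$. Any other group misses a share, so the shares it hears are independent noise. ∎

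A family of distributions $(\pi_g)$ on $[0,1]$ is *constructible* if there are $\sigma$-fields $\mathcal F_g$, increasing along the hierarchy, such that $\Pr(\theta=1\mid\mathcal F_g)$ has distribution $\pi_g$. Every finitely supported constructible family is induced by a scheme. To see this, apply Lemma 1 to $a_g=\Pr(\theta=1\mid\mathcal F_g)$ and use the tower property.

We can state the following upper bounds (the proof is in the Supplementary Material).

**Theorem 2.** *OPT is attained and can be computed in exponential time. On forests it can be computed in polynomial time.*

## 4 Tying Posteriors with Votes

In this section, we show that a vote count can force two posteriors to lie on the same side of a cutoff.

**Definition 1.** A *tie* consists of channel sets $g\subseteq g'$, nonempty finite sets $S,S'\subseteq[0,1]$, and a cutoff $t\in[0,1]\setminus S'$. Its *loss* under a scheme is
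$$L=\mathbb E\,\mathrm{dist}(p_g,S)+\mathbb E\,\mathrm{dist}(p_{g'},S')+\Pr(\Delta),$$
where $\Delta$ is the event that exactly one of $p_g,p_{g'}$ exceeds $t$.

**Lemma 3.** *Suppose that $t$ and all points of $S\cup S'$ are multiples of $1/D$, for a positive integer $D$. One can place at most $8D$ voters in the groups $g$ and $g'$ so that, under every scheme, they cast at most $5D-L$ votes for $c_0$ in expectation. If $L=0$, the expectation is exactly $5D$.*

*Proof.* Define
$$f(p)=D\big[1+p+(p-t)^+-\mathrm{dist}(p,S)\big],$$
$$f'(p)=D\big[2+3p-(p-t)^+-2\,\mathrm{dist}(p,S')\big].$$
Both functions are nonnegative, nondecreasing, and integral at multiples of $1/D$. Moreover, $f\le 3D$ and $f'\le 5D$.

Place in $g$ exactly $f(0)$ voters with threshold $0$. For $j=1,\dots,D$, add $f(j/D)-f((j-1)/D)$ voters with threshold $j/D$. At posterior $p$, these voters cast $f(\lfloor Dp\rfloor/D)\le f(p)$ votes. Do the same in $g'$ with $f'$.

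Both posteriors have mean $1/2$. So the expected number of votes is at most
$$5D-D\big[\mathbb E\,\mathrm{dist}(p_g,S)+2\,\mathbb E\,\mathrm{dist}(p_{g'},S')+J\big],$$
where $J=\mathbb E(p_{g'}-t)^+-\mathbb E(p_g-t)^+$. By (1), we have $\mathbb E(p_g-t)^+=\mathbb E[p_{g'}-t;\,p_g>t]$. Therefore
$$J=\mathbb E\big[\,|p_{g'}-t|\,;\Delta\big].$$
Since $t\notin S'$, every $p$ satisfies $|p-t|+\mathrm{dist}(p,S')\ge 1/D$. Hence $D\,[J+\mathbb E\,\mathrm{dist}(p_{g'},S')]\ge\Pr(\Delta)$, which gives the bound.

If $L=0$, both posteriors are almost surely multiples of $1/D$ and $J=0$. The expectation is then $5D$. ∎

## 5 Simulating Many States with Two

We use ties to encode the following systems of inequalities between distributions.

**Definition 2.** A *domination system* has $n$ bits and $r$ *cases*. Its unknown is a tuple $\lambda=(\lambda_1,\dots,\lambda_r)$ of distributions of a string $x\in\{0,1\}^n$. It has two kinds of constraints.

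- A *pin* $(\rho,i,b)$ has error $\lambda_\rho(x_i\ne b)$. There is at most one pin for each pair $(\rho,i)$.
- A *test* $(\rho,\sigma,I,q)$ has cases $\rho\neq\sigma$, a nonempty *view* $I\subseteq[n]$, and $q\in\{1,1/6\}$. Its error is
$$\max_{Y\subseteq\{0,1\}^I}\big[q\,\lambda_\rho(x_I\in Y)-\lambda_\sigma(x_I\in Y)\big].$$

All errors are nonnegative, and $\mathrm{err}(\lambda)$ is their sum. The system is *laminar* if any two views are nested or disjoint.

**Theorem 4.** *Given a domination system with $r$ cases and $m$ constraints, one can build in polynomial time an instance of height two with $m\cdot\mathrm{poly}(r)$ voters, and an integer $V\ge\mathrm{OPT}$, such that:*

1. *if $\mathrm{err}(\lambda)=0$ for some $\lambda$, then $\mathrm{OPT}=V$;*
2. *for every scheme $\phi$, there is a $\lambda$ with $\mathrm{err}(\lambda)\le \mathrm{poly}(r)\,(V-\mathrm{val}(\phi))$.*

*If the system is laminar, the instance can instead be taken to be a near-forest.*

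*Proof.* We describe the scheme that we want the sender to use, and then the ties that enforce it.

**Encoding the cases.** Let
$$z_\rho=\frac13+\frac{7r^2\rho+\rho^2}{27r^3}\in\Big(\frac13,\frac23\Big),\qquad \mathcal Z=\Big\{0,\tfrac13,z_1,\dots,z_r,\tfrac23,1\Big\}.$$
The points of $\mathcal Z$ other than $0$ and $1$ are called *interior*. For a test $(\rho,\sigma,I,q)$, let
$$z^*=\frac{z_\rho+qz_\sigma}{1+q}.$$
We claim that $z^*\notin\mathcal Z$. Otherwise $z^*=z_\kappa$ for some case $\kappa$. With $k=1/q\in\{1,6\}$, this reads
$$7r^2\big(k\rho+\sigma-(k+1)\kappa\big)=(k+1)\kappa^2-k\rho^2-\sigma^2.$$
The right side is smaller than $7r^2$ in absolute value, so both sides vanish. Strict convexity of the square then gives $\rho=\sigma$, a contradiction.

Let $\eta=1/(756r^3)$. All points of $\mathcal Z\cup\{z^*\}$ are multiples of $2\eta$.

**The intended scheme.** Suppose that $\mathrm{err}(\lambda)=0$. Draw $Z\in\mathcal Z$ with
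$$\Pr(Z=z_\rho)=w:=\frac1{30r},\qquad \Pr(Z=\tfrac13)=\Pr(Z=\tfrac23)=\frac1{30}.$$
Split the remaining mass between $0$ and $1$ so that $\mathbb EZ=1/2$. Each of these two points gets mass at least $2/5$. If $Z=z_\rho$, draw $x\sim\lambda_\rho$.

All events below are determined by $Z$, $x$ and fresh randomness. The state is drawn last, and equals $1$ with probability $Z$. Every posterior is therefore a conditional mean of $Z$.

A *flag* is a channel that carries the indicator of an event $E$ with $\{Z=1\}\subseteq E\subseteq\{Z>0\}$. We use the same letter for the flag and its event. The posterior $p_E$ given this channel alone takes the two values
$$h_E=\mathbb E[Z\mid E]\ge\tfrac45,\qquad l_E=\mathbb E[Z\mid E^c]\le\tfrac15.$$

Let $M$ be the event $Z\in\{z_1,\dots,z_r\}$. For each bit $i$, choose an event $F_i\subseteq\{Z\in\{1/3,2/3\}\}$ with the same probability and the same mean of $Z$ as $M\cap\{x_i=0\}$. This is possible because the latter event has probability at most $1/30$, and $Z\in[1/3,2/3]$ on it. The *bit flag* is
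$$X_i=\{Z=1\}\cup\big(M\cap\{x_i=1\}\big)\cup F_i.$$
The padding $F_i$ makes $\Pr(X_i)$ and $\mathbb E[Z;X_i]$ independent of $\lambda$.

For each test, define an event $W$ as follows. It contains $\{Z=z_\rho\}$. When $Z=z_\sigma$ and $x_I=y$, it occurs with probability $q\lambda_\rho(x_I=y)/\lambda_\sigma(x_I=y)\le1$. It does not occur otherwise. Thus $W$ contains a $q$-fraction of $\{Z=z_\sigma\}$, and
$$\mathbb E[Z\mid W,\,x_I]=z^*.\tag{2}$$

**Mapping.** One group $\top$ hears all flags, together with a private channel that is intended to carry $Z$. In every tie, the lower group is a single flag $E$, and $S=\{l_E,h_E\}$. We use three gadgets.

- *Threshold at $z\in\mathcal Z\setminus\{0\}$.* Create a new flag $H_z=\{Z\ge z\}$. Tie it to $\top$ with $S'=\mathcal Z$. The cutoff is $z-\eta$ if $z<1$, and $3/4$ if $z=1$.
- *Inclusion $E\subseteq F$.* Create a group that hears $E$, $F$ and a silent private channel. Let $S'=\{h_E,\ \mathbb E[Z\mid F\setminus E],\ l_F\}$, omitting the middle value if $F\setminus E$ is null. The middle value lies in $[1/3,2/3]$. Tie $E$ to this group with cutoff $3/4$, and $F$ with cutoff $1/4$.
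- *Clamp of $E$ to $b\in\{0,1\}$ at an interior point $z$.* Create a new threshold gadget at every point of $\mathcal Z\setminus\{0\}$.
  - If $b=1$, create a flag $A=\{Z\in\{z,1\}\}$ and the inclusions $H_1\subseteq A$, $A\subseteq H_z$ and $A\subseteq E$.
  - If $b=0$, create a flag $B=\{Z\notin\{0,z\}\}$ and the inclusions $H_{z^+}\subseteq B$, $B\subseteq H_{1/3}$ and $E\subseteq B$. Here $z^+$ is the successor of $z$ in $\mathcal Z$.

For a pin $(\rho,i,b)$, clamp $X_i$ to $b$ at $z_\rho$.

For a test $(\rho,\sigma,I,q)$, create the flags $U=W\cup\{Z>z^*\}$ and $U'=U\setminus W$, and proceed as follows.

- At $z_\rho$, clamp $U$ to $1$ and $U'$ to $0$.
- At each interior $z\notin\{z_\rho,z_\sigma\}$, clamp $U'$ to $1$ if $z>z^*$, and clamp $U$ to $0$ if $z<z^*$.
- Create a *test group* $o$ that hears $U$, $U'$, the flags $X_i$ for $i\in I$, and a private channel. The private channel is intended to be blank on $W$ and to carry $Z$ elsewhere.
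- With $S'=\mathcal Z\cup\{z^*\}$, tie $U$ to $o$ with cutoff $z^*-\eta$, and $U'$ with cutoff $z^*+\eta$.

The sets in these ties depend on the flags only through the numbers $\Pr(E)$ and $\mathbb E[Z;E]$, and these do not depend on $\lambda$. So the ties are defined even when the system has no solution. Concretely, we compute these numbers in a *reference experiment*. In it, each $\lambda_\rho$ is any point mass that obeys the pins, and each $W$ takes its part of $\{Z=z_\sigma\}$ by an independent coin of bias $q$. All the listed inclusions hold in this experiment.

The numbers $\Pr(E)$ and $\mathbb E[Z;E]$ have a common denominator of size $\mathrm{poly}(r)$. Each tie involves only a constant number of values outside $\mathcal Z$, so it has a common denominator $D=\mathrm{poly}(r)$. Each constraint creates $O(r^2)$ ties.

Apply Lemma 3 to every tie, and let $V$ be the sum of the numbers $5D$. For every scheme,
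$$\sum_{\text{ties}}L\le V-\mathrm{val}(\phi).\tag{3}$$

**Completeness.** In the intended scheme, $p_\top=Z$. An inclusion group learns exactly which of $E$, $F\setminus E$ and $F^c$ occurred. By (2), a test group has posterior $z^*$ on $W$, and it has posterior $Z$ elsewhere. So every tie has loss zero, and the value is $V$.

**Soundness.** Fix any scheme. Let $\hat Z$ be a point of $\mathcal Z$ nearest to $p_\top$. For each flag $E$, let $\hat E=\{p_E>1/2\}$. Let $\hat x_i$ be the indicator of $\hat X_i$. Let $\lambda_\rho$ be the distribution of $\hat x$ given $\hat Z=z_\rho$, chosen arbitrarily if this event is null. Symbols without hats refer to the reference experiment.

Fix one constraint, and let $\varepsilon$ be the total loss of the ties created for it. Different constraints create different ties. So by (3), it suffices to bound the error of this constraint by $\mathrm{poly}(r)\,\varepsilon$.

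Call a quantity *small* if its absolute value is at most $\mathrm{poly}(r)\,\varepsilon$. For numbers, $a\approx b$ means that $a-b$ is small. For events, $E\lesssim F$ means that $\Pr(E\setminus F)$ is small, and $E\approx F$ means that $E\lesssim F\lesssim E$. Below we use only the flags and ties of the fixed constraint. These include a tie to $\top$, so $\mathbb E|p_\top-\hat Z|\le\varepsilon$.

*(a) Flags.* Let $E$ occur in a tie. Since $l_E\le1/5$ and $h_E\ge4/5$, the posterior $p_E$ is within $2\,\mathrm{dist}(p_E,\{l_E,h_E\})$ of $h_E$ on $\hat E$, and of $l_E$ outside $\hat E$. Taking expectations,
$$l_E+(h_E-l_E)\Pr(\hat E)\approx\tfrac12=l_E+(h_E-l_E)\Pr(E).$$
By (1), $\mathbb E[p_\top;\hat E]=\mathbb E[p_E;\hat E]$. Therefore
$$\Pr(\hat E)\approx\Pr(E),\qquad \mathbb E[\hat Z;\hat E]\approx\mathbb E[Z;E].\tag{4}$$
The same holds for the complements, because $\mathbb E\hat Z\approx1/2$. Every cutoff $t$ lies in $[1/4,3/4]$, so Markov's inequality also gives $\{p_E>t\}\approx\hat E$.

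*(b) Thresholds and inclusions.* The cutoff of a threshold gadget is at distance at least $\eta$ from $\mathcal Z$. Hence $\hat H_z\approx\{\hat Z\ge z\}$. With (4), this gives
$$\Pr(\hat Z=z)\approx\Pr(Z=z)\quad\text{for all } z\in\mathcal Z.\tag{5}$$
For an inclusion $E\subseteq F$ with group $g$, we have $\hat E\approx\{p_g>3/4\}\subseteq\{p_g>1/4\}\approx\hat F$. Thus $\hat E\lesssim\hat F$.

*(c) Clamps.* Suppose that $E$ is clamped to $1$ at $z$. By (b),
$$\{\hat Z=1\}\lesssim\hat A\lesssim\{\hat Z\ge z\}.$$
By (4) and (5),
$$\mathbb E[\hat Z-z;\hat A]\approx(1-z)\Pr(Z=1)\approx\mathbb E\big[\hat Z-z;\hat A\cap\{\hat Z=1\}\big].$$
So $\mathbb E[\hat Z-z;\hat A\cap\{z<\hat Z<1\}]$ is small. The integrand is at least $2\eta$, and hence $\hat A\lesssim\{\hat Z\in\{z,1\}\}$. By (4) and (5), the probabilities of these two events differ by a small amount. We conclude that
$$\{\hat Z\in\{z,1\}\}\approx\hat A\lesssim\hat E.$$

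Suppose instead that $E$ is clamped to $0$ at $z$. Then $\{\hat Z=0\}\lesssim\hat B^c\lesssim\{\hat Z\le z\}$. The same argument, applied to $\mathbb E[z-\hat Z;\hat B^c]$, gives
$$\{\hat Z\in\{0,z\}\}\approx\hat B^c\lesssim\hat E^c.$$

*(d) Pins.* For a pin $(\rho,i,b)$, step (c) shows that $\Pr(\hat Z=z_\rho,\ \hat x_i\ne b)$ is small. By (5), so is $w\lambda_\rho(x_i\ne b)$. Since $w=1/(30r)$, the error of the pin is small.

*(e) Tests.* Let $\hat W=\hat U\setminus\hat U'$. By (c),
$$\{\hat Z=z_\rho\}\lesssim\hat W\lesssim\{\hat Z\in\{z_\rho,z_\sigma\}\}.\tag{6}$$
The values $0$ and $1$ are excluded here by the clamps at $1/3$ and $2/3$.

The two ties of the test group give $\hat W\approx\{z^*-\eta<p_o\le z^*+\eta\}$. On the latter event, $\mathrm{dist}(p_o,S')=|p_o-z^*|$. So $\mathbb E[\,|p_o-z^*|\,;\hat W]$ is small.

Let $G=\{\hat x_I\in Y\}$, for any $Y\subseteq\{0,1\}^I$. The event $\hat W\cap G$ is determined by flags that both $o$ and $\top$ hear. By (1) and (6),
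$$\begin{aligned}
0&\approx\mathbb E[p_o-z^*;\hat W\cap G]=\mathbb E[p_\top-z^*;\hat W\cap G]\\
&\approx(z_\rho-z^*)\Pr(\hat Z=z_\rho,G)+(z_\sigma-z^*)\Pr(\hat Z=z_\sigma,\hat W,G).
\end{aligned}$$
We have $z_\rho-z^*=-q(z_\sigma-z^*)$ and $|z_\sigma-z^*|\ge2\eta$. Therefore
$$q\Pr(\hat Z=z_\rho,G)\approx\Pr(\hat Z=z_\sigma,\hat W,G)\le\Pr(\hat Z=z_\sigma,G).$$
These estimates are uniform in $Y$. By (5), the error of the test is small. This proves item 2.

**The hierarchy.** Every group is a single flag, or has a private channel and is therefore maximal. So the height is two.

Now suppose that the system is laminar. For each view $I$, add a voter with threshold $0$ who hears exactly $\{X_i:i\in I\}$, and increase $V$ by one. These voters always vote for $c_0$, so items 1 and 2 still hold.

Delete $\top$. By laminarity, the new groups and the single bit flags form a forest in the cover graph. A test group covers only its view, $\{U\}$ and $\{U'\}$. An inclusion group covers only its two flags. Finally, a clamp of $E$ forms a forest that meets the rest of the graph only in $\{E\}$, since all its other flags are new. Hence the cover graph has no cycle. ∎

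## 6 Exact Multi-Channel Signaling

We reach domination systems through the following problem.

**Definition 3.** A *fair-coin instance* is a Boolean circuit on variables $\xi_1,\dots,\xi_\ell$, together with pairs $(j,J)$ such that $\emptyset\ne J\subseteq[\ell]\setminus\{j\}$. For a distribution $\nu$ on the satisfying assignments, the *bias* of $(j,J)$ is
$$\sum_y\big|\nu(\xi_J=y,\ \xi_j=1)-\nu(\xi_J=y,\ \xi_j=0)\big|.$$
The instance is *laminar* if any two of the sets $J$ are nested or disjoint.

Bias zero means that $\xi_j$ is a fair coin, independent of $\xi_J$.

**Lemma 5.** *A laminar fair-coin instance can be turned in polynomial time into a laminar domination system with two properties. If some $\nu$ has all biases zero, then some $\lambda$ has error zero. If $\mathrm{err}(\lambda)=\varepsilon\le1/2$, then some $\nu$ has all biases at most $6\varepsilon$.*

*Proof.* **Mapping.** The standard reduction to 3-coloring gives a graph without isolated vertices that contains a triangle $\mathsf T,\mathsf F,\mathsf N$ and vertices $v_1,\dots,v_\ell$ adjacent to $\mathsf N$. Read $\xi_j=1$ when $v_j$ has the color of $\mathsf T$. The assignments read from proper colorings are exactly the satisfying ones. For each $j$, add a vertex $t_j$ adjacent to $\mathsf F$ and $\mathsf N$. It must take the color of $\mathsf T$.

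Use three bits per vertex to encode its color in unary. There is a main case, whose distribution we call $\lambda_0$. For each edge $uv$ and each ordered pair $(a,b)$ of distinct colors, add a case $\rho=(uv,a,b)$. In this case, pin the six bits of $u$ and $v$ to the colors $(a,b)$. Add the test $(\rho,\text{main},\text{all bits},1/6)$.

For each pair $(j,J)$, let $I_J$ consist of the bits of $v_k$ and $t_k$ for $k\in J$. For every ordering $(a,b,c)$ of the colors, add the test
$$\big((\mathsf Nv_j,a,b),\ (\mathsf Nv_j,a,c),\ I_J,\ 1\big).\tag{7}$$
The views are laminar.

**Completeness.** Draw $\xi\sim\nu$ and extend it to a proper coloring with fixed colors on the triangle. Then permute the three colors uniformly at random. This defines $\lambda_0$. Each edge receives each pair of distinct colors with probability $1/6$.

Let $\lambda_{(uv,a,b)}$ be $\lambda_0$ conditioned on $u,v$ having colors $(a,b)$. The pins and the tests with $q=1/6$ hold.

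The bits in $I_J$ are a function of $\xi_J$ and the colors of the triangle. Given these, the color of $v_j$ is uniform over the two colors not used by $\mathsf N$. So the tests (7) hold as well.

**Soundness.** Fix an edge $uv$. Let $\varepsilon_{uv}$ be the total error of its pins and of its six tests with $q=1/6$. For $\rho=(uv,a,b)$, let $\mu_\rho$ be the unnormalized restriction of $\lambda_0$ to the strings in which $u,v$ have colors $(a,b)$. Summing over the six cases of the edge,
$$\sum_\rho\sum_x\big(\tfrac16\lambda_\rho(x)-\mu_\rho(x)\big)^+\le\varepsilon_{uv}.$$
The measures $\lambda_\rho/6$ have total mass $1$, and the measures $\mu_\rho$ have total mass at most $1$. Hence
$$\lambda_0(uv\text{ is not properly colored})\le\varepsilon_{uv},\qquad\sum_\rho\big\|\tfrac16\lambda_\rho-\mu_\rho\big\|_1\le2\varepsilon_{uv}.\tag{8}$$
So $\lambda_0$ gives a proper coloring with probability at least $1-\varepsilon$. Let $\nu$ be the distribution of $\xi$ conditioned on this event.

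Fix $(j,J)$. For a color $a$, let $b,c$ be the other two colors. By (8) and the tests (7),
$$\sum_a\sum_y\big|\mu_{(\mathsf Nv_j,a,b)}(x_{I_J}=y)-\mu_{(\mathsf Nv_j,a,c)}(x_{I_J}=y)\big|\le2\varepsilon.$$
Restricting to proper colorings increases the left side by at most $\varepsilon$. In a proper coloring, $y$ determines $\xi_J$ and the color of $\mathsf T$. So in each summand, one term corresponds to $\xi_j=1$ and the other to $\xi_j=0$. By the triangle inequality, the bias is at most $3\varepsilon/(1-\varepsilon)\le6\varepsilon$. ∎

We can now prove the main result.

**Theorem 6.** *MC-V is EXP-complete, even on hierarchies of height two, and even on near-forests. In particular, MC-V is not in P.*

*Proof.* Membership follows from Theorem 2.

Every language in EXP is decided by an alternating Turing machine using polynomial space (Chandra, Kozen and Stockmeyer 1981). We may assume that each non-halting configuration has two successors, and that every computation on the given input halts within $2^k$ steps, where $k$ is polynomial. By Lemma 5 and Theorem 4, and since OPT is attained, it suffices to build a laminar fair-coin instance that has a solution with zero biases if and only if the machine accepts.

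**Mapping.** A *position* is a configuration together with a counter in $\{0,\dots,2^k\}$. The initial position has counter $0$. For positions $P,Q$ and a bit $\beta$, let $\mathrm{Next}(P,\beta,Q)$ hold in exactly the following situations.

- $P$ is a halting accepting position, and $Q$ is the initial position.
- $P$ is universal, $Q$ contains its $\beta$-th successor, and the counter increases by one.
- $P$ is existential, $Q$ contains either of its successors, and the counter increases by one.

The variables are the bits of $P$ and $Q$, and two bits $\alpha,\beta$. The circuit checks
$$(\alpha=0\ \wedge\ Q=P)\ \vee\ (\alpha=1\ \wedge\ \mathrm{Next}(P,\beta,Q)).$$
There are three pairs: $(\alpha,P)$, $(\alpha,Q)$ and $(\beta,P\cup\{\alpha\})$. The instance is laminar.

**If.** Suppose that the machine accepts. Fix a winning choice at each winning existential position. With fair coins at universal positions and a restart after acceptance, we obtain a finite Markov chain on the positions reachable from the initial one.

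Draw $P$ from a stationary distribution of this chain, and draw independent fair bits $\alpha,\beta$. If $\alpha=0$, let $Q=P$. If $\alpha=1$, let $Q$ be the next position under the coin $\beta$. By stationarity, $Q$ is independent of $\alpha$. So all three biases vanish.

**Only if.** Suppose that all biases vanish, and let $\Sigma$ be the support of $P$. The first two pairs and the circuit give
$$\mathrm{law}(Q\mid\alpha=1)=\mathrm{law}(Q\mid\alpha=0)=\mathrm{law}(P\mid\alpha=0)=\mathrm{law}(P).$$
By the first and third pairs, all four values of $(\alpha,\beta)$ are equally likely given $P$. So for every $P\in\Sigma$ and every $\beta$, there is a $Q\in\Sigma$ with $\mathrm{Next}(P,\beta,Q)$.

Downward induction on the counter shows that the machine accepts from every configuration occurring in $\Sigma$. Moreover, following Next inside $\Sigma$ must reach a halting accepting position, because the counter is bounded. Hence the initial position is in $\Sigma$, and the machine accepts.

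The last claim follows from the time hierarchy theorem. ∎

## 7 Further Negative Results

**Approximation.** The FPTAS for forests does not survive the addition of one group.

**Theorem 7.** *For every fixed $\delta>0$, approximating OPT within additive error $|R|^{1-\delta}$ is PSPACE-hard, both on hierarchies of height two and on near-forests.*

*Proof.* Every language in PSPACE has a public-coin interactive proof with perfect completeness and soundness error at most $1/2$ (Shamir 1992). Let $\xi_1$ be a dummy bit sent by the prover, and let $\xi_2,\dots,\xi_\ell$ be the bits of the transcript in order. The circuit checks that the verifier accepts. For every coin $\xi_j$ of the verifier, include the pair $(j,\{1,\dots,j-1\})$. These sets are nested.

On a yes-instance, the honest transcript has zero biases. So $\mathrm{OPT}=V$.

On a no-instance, let $\nu$ be any distribution on accepting transcripts. Consider the prover who samples each of its bits from $\nu$, conditioned on the past. Couple its interaction with $\nu$ one bit at a time. The probability that the two transcripts first differ at a given coin is at most half the bias of that coin. By soundness, the biases must sum to at least $1$.

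Lemma 5 now gives $\mathrm{err}(\lambda)\ge1/(6\ell)$ for every $\lambda$. By Theorem 4, $\mathrm{OPT}\le V-\zeta$ for an inverse polynomial $\zeta$.

Finally, replace every voter by $k$ copies. The hierarchy is unchanged and the gap becomes $k\zeta$. This exceeds $2(k|R|)^{1-\delta}$ for a polynomially large $k$. ∎

Revealing the state yields at least $|R|/2$ votes, so a constant-factor approximation is trivial. The factor cannot be brought arbitrarily close to one.

**Theorem 8.** *There is a constant $\gamma>0$ such that approximating OPT within additive error $\gamma|R|$ is NP-hard on hierarchies of height two.*

*Proof.* For some constant $\gamma_0>0$, it is NP-hard to distinguish 3-colorable 5-regular graphs from those in which every 3-coloring leaves at least a $\gamma_0$-fraction of the edges monochromatic (Petrank 1994; Feige et al. 2002). Given such a graph with $e$ edges, partition its edges greedily into nine matchings.

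Use three bits per vertex and a main case. Add one case for each matching and each ordered pair $(a,b)$ of distinct colors. In that case, pin the endpoints of every edge of the matching to $(a,b)$. For each such edge, add a test against the main case with $q=1/6$, whose view is the six bits of the edge. There are $r=55$ cases and $O(e)$ constraints. So Theorem 4 gives an instance with $|R|=O(e)$.

If the graph is 3-colorable, let $\lambda_0$ be a proper coloring with its colors permuted at random. In the other cases, use any strings that obey the pins. The error is zero, so $\mathrm{OPT}=V$.

In the other direction, the first inequality of (8) holds by the same argument, applied to the marginals on the six bits of each edge. So $\mathrm{err}(\lambda)$ is at least the expected number of edges that $\lambda_0$ fails to color properly. On a no-instance this is at least $\gamma_0e$. Since $r$ is constant, $V-\mathrm{OPT}=\Omega(|R|)$. ∎

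**Information hierarchies and networks.** Two further consequences are proved in the Supplementary Material.

**Corollary 9.** *Given a finite partial order and a finitely supported rational distribution on $[0,1]$ for each element, deciding whether the family is constructible is EXP-complete. This holds even for orders of height two.*

**Corollary 10.** *MC-V is EXP-complete when the voters are the vertices of an undirected graph, each voter has her own channel, and each also hears the channels of her neighbors.*

## 8 Discussion and Future Research

With two states and an additive objective, private persuasion, public persuasion and persuasion on a forest are all tractable in our model. One additional group of voters makes the problem complete for exponential time. The added group carries a many-valued belief that serves as a new state space, and ties make the other groups respond to it. Corollary 9 also shows that no polynomial-time criterion can play, on general hierarchies, the role that Blackwell monotonicity plays on forests.

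Our results locate the boundary of tractability in terms of height and treewidth, but they do not classify every family of hierarchies. Hierarchies with no large antichain are a natural next case. It also remains to find the best constant approximation factor, and to decide whether near-forests admit a PTAS.

## Supplementary Material: Omitted Proofs

**Proof of Theorem 2.** Consider the linear program over distributions $\nu$ of $(\theta,a)\in\{0,1\}\times\{0,1\}^R$ with $\theta$ uniform. It maximizes $\mathbb E_\nu\sum_va_v$. For each voter $v$, and each profile $b$ of the voters $\{u:K_u\subseteq K_v\}$ with $b_v=1$, it has the constraint
$$\mathbb E_\nu[\theta-\tau_v;\ a\text{ extends }b]\ge0.$$
By (1), the votes cast under any scheme give a feasible point. Conversely, apply Lemma 1 to a feasible point, with $a_g$ the coordinates of the voters in group $g$. In the resulting scheme, $v$ votes for $c_0$ whenever $a_v=1$. So OPT is the value of this exponential-size program, and it is attained.

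For forests, we use the following theorem of Brooks et al. (2022). If the cover graph is a forest, then every family of belief distributions that have the prior as their mean and increase in the convex order along the hierarchy is constructible.

Let $T$ consist of $0$, $1$ and all thresholds. Maximize the expected number of votes over distributions $\pi_g$ on $T$ with mean $1/2$, subject to
$$\sum_s\pi_g(s)(s-t)^+\le\sum_s\pi_{g'}(s)(s-t)^+\qquad\text{for all } g\subseteq g' \text{ and } t\in T.$$
This is a linear program of polynomial size. Both sides are linear in $t$ between consecutive points of $T$, so the constraints imply the convex order. Every feasible point is therefore induced by a scheme.

Conversely, given a scheme, split each posterior between the two neighboring points of $T$ while preserving its mean. This loses no votes and preserves $\mathbb E(p_g-t)^+$ for $t\in T$. By Jensen's inequality, the result is feasible. ∎

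**Proof of Corollary 9.** A family $(\pi_g)$ is constructible if and only if there is a joint distribution of a uniform $\theta$ and variables $a_g\sim\pi_g$ with
$$\mathbb E[\theta-a_g\mid a_{g'},\ g'\le g]=0\quad\text{for all }g.$$
This is a linear system of exponential size, which proves membership in EXP.

For hardness, take the height-two instance of Theorem 6. Run the reference experiment from the proof of Theorem 4, with the test groups not hearing the bit flags. Let $\pi_g$ be the distribution of the posterior of group $g$.

These distributions are computable in polynomial time. For flags and inclusion groups, they are determined by the numbers $\Pr(E)$ and $\mathbb E[Z;E]$. For $\top$, we get the distribution of $Z$. For a test group, we get the distribution of $Z$ with mass $w$ moved from $z_\rho$ to $z^*$ and mass $qw$ moved from $z_\sigma$ to $z^*$.

Every tie has loss zero in this experiment. So by Lemma 3, the distributions $\pi_g$ yield $V$ expected votes. If the family is constructible, some scheme induces it, and hence $\mathrm{OPT}=V$. If $\mathrm{OPT}=V$, the domination system has a solution with error zero, and the intended scheme induces exactly the family $(\pi_g)$. ∎

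**Proof of Corollary 10.** Given an instance of MC-V, join all its voters in a clique. For each channel $k$, add a vertex with threshold $0$, adjacent to the voters who hear $k$. The closed neighborhood of an original voter $v$ is $R\cup K_v$, so the inclusion order among the original voters is unchanged.

The new voters always vote for $c_0$. By the first linear program in the proof of Theorem 2, the optimum for the original voters depends only on their thresholds and their inclusion order. So OPT increases by exactly $|K|$, and Theorem 6 gives the claim. ∎
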